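\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[An elementary proof of the equivalence criterion]{An Elementary Proof of the Equivalence Criterion for the Birkhoff-Rott and Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lopes Filho, Nussenzveig Lopes and Schochet showed that the weak Birkhoff-Rott and weak Euler equations have the same solutions among vortex sheets with square-integrable density on regular curves. Their proof rests on David's theorem on the maximal Cauchy integral. We prove their result in full without that theorem and without any other result on singular integrals. The velocity of the sheet is estimated by counting the lines which meet the sheet twice, and the principal value is obtained by rescaling the test function in the weak formulation.
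\end{abstract}

\maketitle

\section{Introduction}

A planar vortex sheet can be regarded as a moving curve, governed by the Birkhoff-Rott equations, or as a measure which solves the Euler equations weakly. The second description, in the form due to Delort and Schochet \cite{delort,S}, involves only bounded kernels. The first requires the velocity of the sheet, which is a principal value Cauchy integral along the curve. In \cite[Theorem 3.2]{LNS}, M. Lopes Filho, H. Nussenzveig Lopes and S. Schochet proved that the descriptions agree if the curve is regular and the density is in $L^1\cap L^2$. The aim of this article is to give a simple proof of their theorem from first principles.

Formally, one passes between the two equations by exchanging two variables in a double integral. The whole difficulty is to show that the principal value exists, that its product with the density is integrable, and that the limit may be taken under the integral sign. In \cite{LNS} these three facts are drawn from G. David's theorem \cite{david} that the maximal Cauchy integral is bounded on a regular curve. The deduction is short, but the theorem quoted is deep. Its proof starts from the estimate of Calder\'on and of Coifman, McIntosh and Meyer on Lipschitz graphs \cite{calderon,CMM}, extends it to the maximal operator by Calder\'on-Zygmund theory, finds big pieces of Lipschitz graphs in the curve, and ends with a good-$\lambda$ inequality. The short proofs in \cite{CJS,MeV} treat Lipschitz graphs or chord-arc curves, so they simplify only the first of these stages; see the survey \cite{V2}. Another known route combines Jones's traveling salesman theorem \cite{jones}, Menger curvature and a $T(1)$ theorem, see \cite{pajot,tolsa,V1}. It too needs a further argument to produce principal values.

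We replace all of this by three short lemmas. The first bounds the Menger curvature of a measure on a curve by the integral of the cube of its maximal function. The second observes that this cubic inequality \emph{is} an $L^3$ estimate for the truncated velocity, after one use of the triangle inequality. The third shows that a weak limit of the truncated velocities is their pointwise limit. No Lipschitz graphs, Fourier analysis, $T(1)$ theorem, Calder\'on-Zygmund decomposition or maximal singular integrals appear.

Several ingredients are borrowed, although we prove each in the form needed. The identity linking the Cauchy kernel to curvature is Melnikov's \cite{melnikov}, and its use for $L^2$ estimates is due to Melnikov and Verdera \cite{MeV}. Bounding curvature by a sum over scales of flatness coefficients is an idea of Jones, see \cite{pajot}. Measuring flatness by the set of lines which meet the curve twice, and summing by Crofton's formula, is the approach of Bishop and Peres \cite[Chapter 10]{BP} to Jones's theorem. Recovering principal values from weak limits goes back to Mattila and Verdera \cite{MaV}, and our third lemma is an easy case of a theorem of Jaye and Merch\'an \cite{JM}. The symmetrization is that of \cite{S,LNS}. What we have not found elsewhere is the cubic inequality of Lemma \ref{curv}, with its direct proof, and its use in place of a $T(1)$ theorem.

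Three sections follow. Section 2 sets out the two weak formulations and the identity which relates them. Section 3 contains the three lemmas and the proof of the equivalence. Section 4 comments on the hypotheses.

\section{The weak formulations}

This section has two parts. We first fix notation and recall the definitions of \cite{LNS}, and then compare the nonlinear terms of the two equations.

\subsection{Weak solutions}

Let $\xi:I\to\real^2$ be a curve parametrized by arclength on an interval $I$, and put $\C=\xi(I)$. The interval may be unbounded and $\xi$ need not be injective. Arclength on $\C$ is the measure $\mu(E)=|\xi^{-1}(E)|$. For $\gamma\in L^1(ds)$, the measure $\gamma\delta_\C$ is the image of $\gamma\,ds$ under $\xi$. The Biot-Savart kernel and the truncated velocity of a finite signed measure $\nu$ are
\[
K(x)=\frac{x^\perp}{2\pi|x|^2},\qquad
\U_\eps[\nu](x)=\int_{|x-y|\ge\eps}K(x-y)\,d\nu(y),
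\]
where $(x_1,x_2)^\perp=(-x_2,x_1)$. The velocity of the sheet is the principal value
\[
\U[\xi;\gamma](s)=\lim_{\eps\to0}\U_\eps[\gamma\delta_\C](\xi(s)).
\]

Now let $\xi=\xi(s,t)$ and $\gamma=\gamma(s,t)$ be defined for $s\in I_t$, $0\le t<T$, and write $\C_t$ for the curve at time $t$. As usual, these functions are understood to be jointly measurable. For a test function $\varphi$ put
\[
H_\varphi(x,y,t)=\tfrac12\big(\nabla\varphi(x,t)-\nabla\varphi(y,t)\big)\cdot K(x-y).
\]

\begin{definition}\label{euler}
Let $\omega(t)$, $0<t<T$, be signed measures without atoms, whose total variation is essentially bounded in $t$. They form a weak solution of the Euler equations with initial data $\omega_0$ if, for all $\varphi\in C_c^\infty(\real^2\times[0,T))$,
\begin{equation}\label{weakE}
\int_0^T\Big(\int\varphi_t\,d\omega+\iint H_\varphi\,d\omega\,d\omega\Big)dt+\int\varphi(x,0)\,d\omega_0(x)=0.
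\end{equation}
\end{definition}

\begin{definition}\label{br}
The pair $(\gamma,\xi)$ is a weak solution of the Birkhoff-Rott equations with initial data $(\gamma_0,\xi_0)$ if $\U[\xi;\gamma]$ exists almost everywhere, both $\gamma$ and $\gamma\,\U[\xi;\gamma]$ belong to $L^\infty((0,T);L^1(ds))$, and, for the same test functions,
\begin{equation}\label{weakBR}
\int_0^T\!\!\int_{I_t}\gamma\,\big\{\varphi_t(\xi,t)+\U[\xi;\gamma]\cdot\nabla\varphi(\xi,t)\big\}\,ds\,dt+\int_{I_0}\gamma_0\,\varphi(\xi_0,0)\,ds=0.
\end{equation}
\end{definition}

\subsection{The nonlinear term}

For $\psi\in C_c^\infty(\real^2)$, the vector-valued kernel
\[
G_\psi(x,y)=\tfrac12\big(\psi(x)-\psi(y)\big)K(x-y)
\]
is bounded, symmetric, and continuous off the diagonal. Let $\nu$ be a finite signed measure without atoms, so that the diagonal is null for $|\nu|\otimes|\nu|$. Since $K$ is odd, exchanging $x$ and $y$ and using dominated convergence gives
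\begin{equation}\label{sym}
\int\psi\,\U_\eps[\nu]\,d\nu=\iint_{|x-y|\ge\eps}G_\psi\,d\nu\,d\nu\ \longrightarrow\ \iint G_\psi\,d\nu\,d\nu\qquad(\eps\to0).
\end{equation}
Note that $H_\varphi$ is the sum over $j=1,2$ of the $j$-th component of $G_{\partial_j\varphi}$.

\section{Equivalence of the two formulations}

This section has four parts. The first recalls regular curves and lists the textbook facts we use. The second is the geometric core of the argument. In the third we construct the velocity of the sheet, and in the fourth we state and prove the theorem.

\subsection{Regular Curves}

We write $D(x,r)$ for the closed disk, and $X\lesssim Y$ if $X\le CY$ with an absolute constant $C$. Following \cite{david}, the curve is \emph{regular}, with constant $A\ge1$, if
\[
\mu(D(x,r))\le Ar\qquad\text{for all }x\in\real^2,\ r>0.
\]
For a finite positive measure $\nu$ let $M\nu(x)=\sup_{r>0}\nu(D(x,r))/r$. Then
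\begin{equation}\label{tail}
\int_{|x-y|\ge\eps}\frac{d\nu(y)}{|x-y|^2}\le\int_\eps^\infty\frac{2\,\nu(D(x,r))}{r^3}\,dr\le\frac{2M\nu(x)}{\eps}.
\end{equation}

Besides the Riesz-Thorin theorem, we use three standard facts of real analysis.

\smallskip
\emph{(a) Crofton's formula.} Write a line as $\ell=\{x:x\cdot n=h\}$, with $n=(\cos\theta,\sin\theta)$, $0\le\theta<\pi$, $h\in\real$. Let $d\ell=dh\,d\theta$, and let $|S|$ be the measure of a set $S$ of lines. For Borel $F\ge0$, the area formula for the Lipschitz function $s\mapsto\xi(s)\cdot n$ gives
\begin{equation}\label{crofton}
\int\sum_{p\in\ell\cap\C}F(p)\,d\ell\le\int_0^\pi\!\!\int_IF(\xi(s))\,|\xi'(s)\cdot n|\,ds\,d\theta=2\int F\,d\mu.
\end{equation}
In particular, almost every line meets a curve of finite length in a finite set.

\smallskip
\emph{(b) The Hardy-Littlewood inequality.} The centered maximal operator of a Radon measure $\mu$ in the plane is bounded on $L^3(\mu)$, with an absolute constant \cite[Theorem 2.19]{mattila}. Hence, on a regular curve and for $f\ge0$,
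\begin{equation}\label{HL}
\|M(f\mu)\|_{L^3(\mu)}\lesssim A\,\|f\|_{L^3(\mu)}.
\end{equation}

\smallskip
\emph{(c) Tangents and Lebesgue points.} Let $\nu=f\mu$ with $0<f\in L^1(\mu)$. For $\nu$-almost every $x$, the measures $E\mapsto\eps^{-1}\nu(x+\eps E)$ converge as $\eps\to0$, against functions in $C_c(\real^2)$, to a positive multiple of length on a line through the origin \cite[Theorem 2.83]{AFP}. Also, if $V\in L^1(\nu)$, then for $\nu$-almost every $x$ the $\nu$-average of $|V-V(x)|$ over $D(x,\eps)$ tends to zero \cite[Chapter 2]{AFP}.

\subsection{Curvature and Lines}

Let $v\times w=v_1w_2-v_2w_1$. The sine of the angle between two nonzero vectors, $\sigma(v,w)=|v\times w|/(|v||w|)$, satisfies the triangle inequality. The \emph{Menger curvature} of three distinct points is
\[
c(x,y,z)=\frac{4\,\mathrm{Area}(x,y,z)}{|x-y|\,|x-z|\,|y-z|}=\frac{2\,\sigma(y-x,z-x)}{|y-z|}.
\]
We set $c=0$ if two of the points coincide. The next lemma does not require regularity.

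\begin{lemma}\label{curv}
If $I$ is compact and $\nu$ is a finite positive measure on $\C$, then
\[
\iiint c^2\,d\nu\,d\nu\,d\nu\lesssim\int(M\nu)^3\,d\mu.
\]
\end{lemma}

\begin{proof}
In this proof $\rho$, $r$ and $R$ range over the integer powers of $2$. Let $S(x,r)$ be the set of lines containing two points of $\C\cap D(x,9r)$ at distance at least $r$ from each other. The condition $\ell\in S(x,r)$ is closed in $(x,\ell)$, hence measurable. Put
\[
b(x,r)=\Big(\frac{|S(x,r)|}{r}\Big)^{1/2},\qquad m(x,r)=\sup_{\tau\ge r}\frac{\nu(D(x,\tau))}{\tau}.
\]

\emph{Step 1: where the curve bends, many lines meet it twice.} We claim that
\begin{equation}\label{angle}
\sigma(y-x,z-x)\lesssim b(x,r)\quad\text{if }x,y,z\in\C\text{ and }|y-x|,|z-x|\in[4r,8r].
\end{equation}
By translation and scaling, take $x=0$ and $r=1$. Following the curve from $0$ until it first reaches the unit circle, we get an arc in $D(0,1)$ from $0$ to a unit vector $e$. It suffices to show that $\sigma(e,y)\lesssim b(0,1)$, because the same argument applies to $z$.

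There is likewise an arc in $D(y,1)$ from $y$ to a point $y+e'$ with $|e'|=1$. A line which meets the chord of an arc also meets the arc, by connectedness. Therefore $S(0,1)$ contains the line through
\[
p=ue\quad\text{and}\quad q=y+ve',\qquad\text{for all }u,v\in[0,1].
\]
Except for the at most two lines containing one of the chords, no line arises from two pairs $(u,v)$. Differentiating $p\cdot n=h=q\cdot n$ gives
\[
(e\cdot n)\,du=dh-(p\cdot n^\perp)\,d\theta,\qquad (e'\cdot n)\,dv=dh-(q\cdot n^\perp)\,d\theta.
\]
Take the exterior product and use $n^\perp=\pm(q-p)/|q-p|$ to find
\[
d\ell=\frac{|e\times(q-p)|\,|e'\times(q-p)|}{|q-p|^3}\,du\,dv.
\]
We have $|q-p|\le10$, and $\int_0^1|\alpha+\beta u|\,du\gtrsim|\alpha|+|\beta|$ since both sides are norms on $\real^2$. Consequently
\begin{align*}
b(0,1)^2&\gtrsim\int_0^1|e\times y+v\,e\times e'|\,dv\ \int_0^1|e'\times y+u\,e\times e'|\,du\\
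&\gtrsim\sigma(e,y)\,\big(\sigma(e',y)+\sigma(e,e')\big)\ \ge\ \sigma(e,y)^2,
\end{align*}
which proves \eqref{angle}.

\emph{Step 2: summing over scales.} By symmetry, at the cost of a factor $6$, we need only integrate over triples in $\C$ with $0<|x-y|\le|x-z|\le|y-z|$. Define $\rho\le R$ by
\[
4\rho\le|x-y|<8\rho,\qquad 4R\le|x-z|<8R.
\]
Being connected, $\C$ has a point on the circle of center $x$ and radius $8r$ whenever $\rho\le r<R$. Passing from $y$ to $z$ through these points, \eqref{angle} gives $\sigma(y-x,z-x)\lesssim\sum_{\rho\le r\le R}b(x,r)$. As $|y-z|\ge4R$, the Cauchy-Schwarz inequality yields
\[
c(x,y,z)^2\lesssim\frac1{R^2}\sum_{\rho\le r\le R}\Big(\frac Rr\Big)^{1/2}b(x,r)^2.
\]
For fixed $x$, a given pair $r\le R$ occurs here only if $(y,z)\in D(x,8r)\times D(x,8R)$. This set has $\nu\otimes\nu$-measure at most $64\,rR\,m(x,r)^2$. Since $\sum_{R\ge r}(r/R)^{1/2}\lesssim1$, we obtain
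\begin{equation}\label{scales}
\iiint c^2\,d\nu\,d\nu\,d\nu\lesssim\sum_r\int b(x,r)^2\,m(x,r)^2\,d\nu(x)=\int W(\ell)\,d\ell,
\end{equation}
where, by Fubini's theorem,
\[
W(\ell)=\sum_r\frac1r\int_{\{x\,:\,\ell\in S(x,r)\}}m(x,r)^2\,d\nu(x).
\]

\emph{Step 3: counting along one line.} Let $\ell$ meet $\C$ in finitely many points $p_1,p_2,\dots$, listed in their order along $\ell$, with gaps $g_i=|p_{i+1}-p_i|$. If $\ell\in S(x,r)$, the gaps contained in $D(x,9r)$ have total length at least $r$. Thus
\[
\mathbf 1_{\{\ell\in S(x,r)\}}\le\sum_{i\,:\,g_i\le18r}\frac{g_i}{r}\,\mathbf 1_{D(p_i,9r)}(x).
\]
On $D(p_i,9r)$ we have $m(x,r)\le10\,M\nu(p_i)$, and this disk has $\nu$-measure at most $9r\,M\nu(p_i)$. Hence
\[
W(\ell)\lesssim\sum_iM\nu(p_i)^3\sum_{r\ge g_i/18}\frac{g_i}{r}\lesssim\sum_{p\in\ell\cap\C}M\nu(p)^3.
\]
The lemma now follows from \eqref{scales} and \eqref{crofton}.
\end{proof}

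\subsection{The Velocity of the Sheet}

In this subsection $\C$ is regular with constant $A$, norms are taken with respect to $\mu$, and $\U_\eps f$ stands for $\U_\eps[f\mu]$.

\begin{lemma}\label{bound}
For $f\in L^1(\mu)\cap L^2(\mu)$ and $\eps>0$, we have $\|\U_\eps f\|_2\lesssim A^{3/2}\|f\|_2$.
\end{lemma}

\begin{proof}
We may assume that $I$ is compact. Indeed, if $I$ is exhausted by compact intervals, the corresponding truncated velocities converge pointwise because $f\in L^1$, and Fatou's lemma in the variable $s$ applies. Now $\mu$ is finite and the kernel of $\U_\eps$ is bounded, so Fubini's theorem may be used freely.

Let $0\le f\in L^3$ and $\nu=f\mu$. Expanding the square,
\[
\int|\U_\eps f|^2\,d\nu=\iiint_{|x-y|\ge\eps,\ |x-z|\ge\eps}K(x-y)\cdot K(x-z)\,d\nu\,d\nu\,d\nu.
\]
On the part where $|y-z|<\eps$, bound the integrand by $|x-y|^{-2}+|x-z|^{-2}$. By symmetry and \eqref{tail}, this part contributes at most
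\[
2\int\nu(D(y,\eps))\,\frac{2M\nu(y)}{\eps}\,d\nu(y)\le4\int(M\nu)^2\,d\nu.
\]
The remaining region is symmetric in $x,y,z$, so there we may average the integrand over the three cyclic permutations. If $a_1,a_2,a_3$ are the sides of the triangle, the law of cosines and Heron's formula give Melnikov's identity
\[
4\pi^2\sum_{\rm cyclic}K(x-y)\cdot K(x-z)=\frac{2\sum_{i<j}a_i^2a_j^2-\sum_ia_i^4}{2(a_1a_2a_3)^2}=\frac{c(x,y,z)^2}{2}.
\]
By Lemma \ref{curv}, H\"older's inequality and \eqref{HL}, it follows that
\begin{equation}\label{cubic}
\int|\U_\eps f|^2f\,d\mu\lesssim\int(M\nu)^3\,d\mu+\int(M\nu)^2f\,d\mu\lesssim A^3\|f\|_3^3.
\end{equation}

Next let $f,g\ge0$ with $\|f\|_3=\|g\|_3=1$. Writing $f=(f+g)-g$ and applying \eqref{cubic} to $f+g$ and to $g$, we get
\[
\int|\U_\eps f|^2g\,d\mu\le2\int|\U_\eps(f+g)|^2(f+g)\,d\mu+2\int|\U_\eps g|^2g\,d\mu\lesssim A^3.
\]
The supremum of the left side over $g$ is $\|\U_\eps f\|_3^2$. Splitting a general $f$ into positive and negative parts, we see that $\U_\eps$ has norm $\lesssim A^{3/2}$ on $L^3$. Each component of $\U_\eps$ is antisymmetric, so by duality the same bound holds on $L^{3/2}$. By the Riesz-Thorin theorem it holds on $L^2$.
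\end{proof}

\begin{lemma}\label{pv}
For $f\in L^1(\mu)\cap L^2(\mu)$, the limit $\lim_{\eps\to0}\U_\eps f$ exists $\mu$-almost everywhere.
\end{lemma}

\begin{proof}
By regularity, $e^{-|x|}\in L^1(\mu)\cap L^2(\mu)$. Since $f$ is the difference of the functions $f^\pm+e^{-|x|}$, we may assume that $f>0$. Then $\nu=f\mu$ and $\mu$ have the same null sets. By Lemma \ref{bound}, $\U_\eps f$ converges weakly in $L^2(\mu)$, along some sequence $\eps\to0$, to a function $V$. We have $V\in L^1(\nu)$ and, by \eqref{sym},
\begin{equation}\label{weaklim}
\int\psi\,V\,d\nu=\iint G_\psi\,d\nu\,d\nu\qquad\text{for all }\psi\in C_c^\infty(\real^2).
\end{equation}

Fix a point at which both statements in (c) hold, and take it as the origin. Thus $\nu_\eps(E)=\eps^{-1}\nu(\eps E)$ converges to a positive multiple $\lambda$ of length on a line through $0$. In particular $M\nu(0)<\infty$. We show that $\U_\eps f(0)\to V(0)$.

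Let $0<\delta<1/2$. Choose a smooth even $\psi\ge0$, supported in $D(0,\delta)$, with $\int\psi\,d\lambda=1$. We apply \eqref{weaklim} to $\psi_\eps(x)=\eps^{-1}\psi(x/\eps)$. By the choice of the point,
\[
a_\eps:=\int\psi_\eps\,d\nu\to1\qquad\text{and}\qquad\int\psi_\eps V\,d\nu\to V(0).
\]
Let $B$ be the open unit disk. In the double integral, pairs with neither point in $\eps B$ contribute nothing. Separating the pairs with both points in $\eps B$ from those with exactly one, and rescaling the former, we obtain
\begin{equation}\label{split}
\int\psi_\eps V\,d\nu=\iint_{B\times B}G_\psi\,d\nu_\eps\,d\nu_\eps+\int\psi_\eps(x)\int_{|y|\ge\eps}K(x-y)\,d\nu(y)\,d\nu(x).
\end{equation}

The function $\mathbf 1_{B\times B}G_\psi$ is bounded, compactly supported and continuous $\lambda\otimes\lambda$-almost everywhere. So the first term on the right tends to $\iint_{B\times B}G_\psi\,d\lambda\,d\lambda$. This integral is zero, because $\lambda$ is even and $G_\psi(-x,-y)=-G_\psi(x,y)$.

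In the second term $|x|\le\delta\eps\le|y|/2$, so that
\[
|K(x-y)-K(-y)|=\frac{|x|}{2\pi|x-y|\,|y|}\le\frac{\delta\eps}{\pi|y|^2}.
\]
By \eqref{tail}, this term differs from $a_\eps\,\U_\eps f(0)$ by at most $a_\eps\,\delta\,M\nu(0)$. Hence \eqref{split} gives
\[
\limsup_{\eps\to0}|\U_\eps f(0)-V(0)|\le\delta\,M\nu(0),
\]
and $\delta$ is arbitrary.
\end{proof}

\subsection{The Equivalence Theorem}

We can now prove the theorem of \cite{LNS}.

\begin{theorem}\label{main}
For $0\le t<T$ let $\C_t$ be a regular curve, parametrized by arclength by $\xi(\cdot,t)$, with constant $A$ independent of $t$. Let $\gamma\in L^\infty([0,T);L^1(ds)\cap L^2(ds))$. The following are equivalent:
\begin{enumerate}
\item $(\gamma,\xi)$ is a weak solution of the Birkhoff-Rott equations with initial data $(\gamma_0,\xi_0)$;
\item $\omega=\gamma\delta_{\C_t}$ is a weak solution of the Euler equations with initial data $\omega_0=\gamma_0\delta_{\C_0}$, where $\C_0$ is parametrized by $\xi_0$.
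\end{enumerate}
\end{theorem}

\begin{proof}
Fix a time at which $\gamma\in L^1(ds)\cap L^2(ds)$, and let $\mu$ be arclength on $\C_t$. By Cauchy-Schwarz, $|\int\phi\,d\omega|\le\|\gamma\|_{L^2(ds)}\|\phi\|_{L^2(\mu)}$ for every $\phi\in L^2(\mu)$. Hence $\omega=f\mu$ with $\|f\|_{L^2(\mu)}\le\|\gamma\|_{L^2(ds)}$. Also $\|f\|_{L^1(\mu)}=|\omega|(\real^2)\le\|\gamma\|_{L^1(ds)}$, and $\omega$ has no atoms because $\mu$ has none.

By Lemma \ref{pv}, $\U[\xi;\gamma]$ exists for almost every $s$. By Lemma \ref{bound} and Fatou's lemma,
\[
\|\U[\xi;\gamma]\|_{L^2(ds)}\lesssim A^{3/2}\|\gamma\|_{L^2(ds)}.
\]
Therefore $\gamma\,\U[\xi;\gamma]\in L^\infty((0,T);L^1(ds))$. All the side conditions in Definitions \ref{euler} and \ref{br} are thus satisfied, and it remains to compare \eqref{weakE} with \eqref{weakBR}.

The terms containing $\varphi_t$ and the initial terms agree by the definition of $\gamma\delta_\C$. At our fixed time, the functions $\U_\eps[\omega]\circ\xi$ are bounded in $L^2(ds)$ and converge almost everywhere to $\U[\xi;\gamma]$. So they converge to it weakly in $L^2(ds)$, and \eqref{sym} gives
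\[
\int_{I_t}\gamma\,\U[\xi;\gamma]\cdot\nabla\varphi(\xi,t)\,ds=\lim_{\eps\to0}\int\nabla\varphi\cdot\U_\eps[\omega]\,d\omega=\iint H_\varphi\,d\omega\,d\omega.
\]
This holds for almost every $t$, and both sides are essentially bounded in $t$. Integrating in time, we conclude that the left sides of \eqref{weakE} and \eqref{weakBR} are equal for every test function.
\end{proof}

{\bf Remark:} Two further properties of $\omega$ are recorded in the course of the proof in \cite{LNS}, and both can be checked directly. First, $|\omega|(D(x,r))\le(Ar)^{1/2}\|\gamma\|_{L^2(ds)}$, so
\[
\int\log^+\frac1{|x-y|}\,d|\omega|(y)=\int_0^1|\omega|(D(x,r))\,\frac{dr}{r}\le2A^{1/2}\|\gamma\|_{L^2(ds)}.
\]
The kernel of $(1-\Delta)^{-1}$ is $\lesssim1+\log^+(1/|x|)$, and hence $\omega\in L^\infty((0,T);H^{-1})$. Second, $|H_\varphi|\lesssim\|\varphi(\cdot,t)\|_{H^4}$, so a solution of \eqref{weakE} has $\partial_t\omega\in L^\infty((0,T);H^{-4})$.

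\section{Final Remarks}

Each hypothesis has a separate role in the proof. Lemma \ref{curv} uses only that the sheet is a curve of finite length. Regularity enters the estimates through the Hardy-Littlewood inequality \eqref{HL}. Square-integrability of $\gamma$ is what allows the density to be paired with the weak limit of the truncated velocities. As explained in \cite{LNS}, the exponent cannot be lowered: the Prandtl-Munk sheet has density in $L^p$ for every $p<2$ and solves the Birkhoff-Rott equations, but by \cite{LNSo} it does not solve the Euler equations.

We have not proved the bound for the maximal operator $\sup_\eps|\U_\eps f|$ quoted in \cite{LNS}. There it supplies the principal value and a dominating function. Here Lemma \ref{pv} supplies the former, and weak convergence makes the latter unnecessary. Lemmas \ref{curv} and \ref{bound} do give a complete proof of David's $L^2$ estimate for the truncated Cauchy integrals on a regular curve, and they can be read independently of the application to fluids.

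\end{document}
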